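\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of the invariance of the Gibbs measures for gKdV]
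{A short proof of the invariance of the Gibbs measures for periodic
generalized Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapouto and Kishimoto proved that the periodic generalized Korteweg-de Vries
equations are almost surely globally well-posed with respect to their Gibbs
measures, and that these measures are invariant. We give a short proof of this
theorem and of the deterministic local theory in Fourier-Lebesgue spaces on
which it rests. By measuring time regularity one Fourier mode at a time, we
reduce the local theory to a bound on a single sum over the integers, which
follows from two elementary counts. No Fourier restriction norms or Strichartz
estimates are needed. Global existence and invariance then follow from Fatou's
lemma and a union bound, for the gauged and ungauged equations at once.
\end{abstract}

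\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the generalized Korteweg-de Vries
equation (gKdV)
\begin{equation}\label{gkdv}
\dt u+\dx^3u=\pm\dx(u^k),\qquad u|_{t=0}=u_0,
\end{equation}
on $\T=\R/\Z$, with an integer $k\ge2$. Smooth solutions conserve the mean
$\PP_0u=\int_\T u\,dx$, the $L^2$-norm and the Hamiltonian
\[
H(u)=\frac12\int_\T(\dx u)^2dx\pm\frac1{k+1}\int_\T u^{k+1}dx .
\]
To give a meaning to the Gibbs measure $e^{-H(u)}du$ on mean zero functions,
let $\rho$ be the law of
\begin{equation}\label{loop}
\sum_{n\ne0}\frac{g_n}{2\pi|n|}e^{2\pi inx},
\end{equation}
where $g_1,g_2,\dots$ are independent standard complex Gaussians and
$g_{-n}=\overline{g_n}$. For $0<R\le\infty$ set
\begin{equation}\label{gibbs}
d\mu=Z^{-1}F\,d\rho,\qquad
F(u)=e^{\mp\frac1{k+1}\int_\T u^{k+1}dx}\,\ind_{\{\|u\|_{L^2}\le R\}} .
\end{equation}
The cutoff, which is needed outside the defocusing case, goes back to
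Lebowitz-Rose-Speer \cite{LRS}. For $k=5$ its size is limited by the optimizer
$Q$ of the Gagliardo-Nirenberg inequality on the line. We normalize $Q$ by
$\|Q\|_{L^6}^6=3\|Q'\|_{L^2}^2$, so that the inequality reads
\begin{equation}\label{GN}
\|h\|_{L^6(\R)}^6\le 3\,\|Q\|_{L^2(\R)}^{-4}\|h\|_{L^2(\R)}^4\|h'\|_{L^2(\R)}^2 .
\end{equation}

Invariance of $\mu$ was proved by Bourgain \cite{BO94} for $k=2,3$. For larger
$k$, the local theory of Staffilani \cite{ST} and of
Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT} uses the gauge
transformation
\begin{equation}\label{gauge}
\Gg u(t,x)=u\Big(t,\,x\mp k\int_0^t\PP_0\big(u^{k-1}(t')\big)dt'\Big),
\end{equation}
which turns \eqref{gkdv} into the gauged equation ($\Gg$-gKdV)
\begin{equation}\label{gauged}
\dt u+\dx^3u=\pm\dx\big(u^k-k\PP_0(u^{k-1})u\big).
\end{equation}
That theory reaches $H^{1/2}(\T)$, while \eqref{loop} lies in $H^s(\T)$ only for
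$s<\frac12$. Richards \cite{R} treated \eqref{gauged} with $k=4$ by a
probabilistic local theory, and Oh-Richards-Thomann \cite{ORT} obtained a weak
form of invariance, without uniqueness, for higher powers. The problem was
settled by Chapouto-Kishimoto \cite{CK}. Their idea was to solve
\eqref{gauged} deterministically in the Fourier-Lebesgue spaces
\[
\|f\|_{\FL^{s,p}}=\|\jb n^s\ft f(n)\|_{\ell^p_n},\qquad \jb n=(1+n^2)^{1/2},
\]
with $p>2$ and $s$ just below $1-\frac1p$. These spaces carry $\rho$.

We keep this setting and give a much shorter proof of the results of \cite{CK}.
Solutions will be constructed in a space
$\X^{s,p}(I)\subset C(I;\FL^{s,p})$, described in Definition~\ref{def:X}. For
given $(s,p)$, we call a solution of \eqref{gauged} \emph{admissible} if it
belongs to $\X^{s,p}(I)$ for every compact interval $I$ in its domain. We call a
solution $u$ of \eqref{gkdv} admissible if $\Gg u$ is.

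\begin{theorem}\label{th:lwp}
Let $k\ge2$, $2<p<\infty$ and
\[
s>s_*(p):=1-\frac1p-\frac{p-2}{6kp}.
\]
There is $c>0$ such that the following holds for both \eqref{gkdv} and
\eqref{gauged}. If $K\ge1$ and $\|u_0\|_{\FL^{s,p}}\le K$, there is an admissible
solution with data $u_0$ on $I=[-\delta,\delta]$, where
$\delta=\delta(K)=cK^{-2(k-1)}$. On this ball of data, the solution map is
Lipschitz into $\X^{s,p}(I)$ for \eqref{gauged}, and continuous into
$C(I;\FL^{s,p})$ for \eqref{gkdv}. Two admissible solutions on an interval which
agree at one time are equal.
\end{theorem}

Note that $\frac12<s_*(p)<1-\frac1p$, and that no condition is placed on the
mean. The main result is the following.

\begin{theorem}\label{th:main}
Let $2<p<\infty$, and let $\mu$ be given by \eqref{gibbs} in one of these cases:
\begin{itemize}
\item[(a)] the sign in \eqref{gkdv} is $+$, $k$ is odd and $R=\infty$;
\item[(b)] $2\le k\le4$, with either sign, and $0<R<\infty$;
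\item[(c)] the sign in \eqref{gkdv} is $-$, $k=5$ and $0<R\le\|Q\|_{L^2(\R)}$.
\end{itemize}
There is a Borel set $\Sigma\subset\bigcap_{s<1-\frac1p}\FL^{s,p}$ with
$\mu(\Sigma)=1$ such that each of gKdV \eqref{gkdv} and $\Gg$-gKdV
\eqref{gauged} has the following properties.
\begin{itemize}
\item[(i)] Every $u_0\in\Sigma$ gives rise to a global solution
$u\in\bigcap_{s<1-\frac1p}C(\R;\FL^{s,p})$. For every
$s\in(s_*(p),1-\frac1p)$, it is the unique admissible solution with data $u_0$.
\item[(ii)] The maps $\Phi(t):u_0\mapsto u(t)$ are measurable, and
$\Phi(t)\Sigma=\Sigma$ and $\Phi(t+t')=\Phi(t)\Phi(t')$ for all $t,t'\in\R$.
\item[(iii)] $\mu(\Phi(-t)A)=\mu(A)$ for all $t\in\R$ and all $\mu$-measurable
$A\subset\Sigma$.
\end{itemize}
\end{theorem}

In \cite{CK}, the local theory is carried out in Fourier restriction spaces. It
requires new bilinear and trilinear Strichartz estimates, four lemmas for the
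resonant terms, and eleven frequency cases for the rest. Here we use only that
integrating against $e^{i\omega t}$ gains $\jb\omega^{-1/2}$ in a suitable algebra
of functions of time (Lemma~\ref{lm:time}). After that we take absolute values
and apply H\"older's inequality. What remains is one sum over the integers
(Proposition~\ref{prop:sum}), which we split in two according to the size of the
phase.

The passage to global solutions is also shorter. We do not run Bourgain's
argument \cite{BO94} on the truncated equations and then approximate over long
times. Instead we show by Fatou's lemma that the \emph{local} flow pushes $\mu$
forward to a measure dominated by $\mu$, and apply Bourgain's union bound to that
flow directly. This needs no uniform bounds on truncated Gibbs measures, and no
transfer of invariance through the gauge. The set $\Sigma$ is just the set of
data with global solutions, so the flow property follows from uniqueness.

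\begin{remark}\label{rm:compare}
The space $\X^{s,p}$ contains the space $Z_p^{s,\frac12}$ in which uniqueness is
proved in \cite{CK}, and our solutions belong to $Z_p^{s,\frac12}$. Thus the two
constructions give the same solutions. This is shown in Appendix~\ref{ap:Z},
which is not used elsewhere. The value of $s_*(p)$ is not optimized. It is
larger than the value recorded in \cite{CK} for $p$ near $2$ and smaller for
large $p$; only $s_*(p)<1-\frac1p$ matters for Theorem~\ref{th:main}.
\end{remark}

\begin{remark}\label{rm:credit}
Several ingredients are borrowed. Lemma~\ref{lm:phase} is a variant of
\cite[Lemma~4.1]{CKSTT} and of the comparison with the KdV and mKdV phases in
\cite{CK}, where cancelling pairs of frequencies are also split off. The divisor
count is the one behind Bourgain's $L^6$ estimate \cite{BO93}. Multilinear bounds
with half a power of the phase are the main hypothesis of Kishimoto's infinite
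normal form scheme \cite{K}, and sublevel sets of the phase are used
systematically by Correia-Oliveira-Silva \cite{COS}. Gubinelli \cite{G} solved
KdV in Fourier-Lebesgue spaces using H\"older regularity in time in the
interaction representation, through a rough path expansion. The approach to the
mass threshold from below is that of \cite{OST,CK}.
\end{remark}

Apart from textbook facts and \eqref{GN}, we quote two results, both only for the
construction of $\mu$. One is Borell's inequality, recalled in
Lemma~\ref{lm:moments}. The other is the theorem of Oh-Sosoe-Tolomeo
\cite[Theorem~1.4 and Remark~1.2]{OST} that $F\in L^1(\rho)$ in case (c) with
$R=\|Q\|_{L^2(\R)}$, which makes $\mu$ well defined there. We call this the
\emph{threshold case}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} sets up the spaces and proves the estimate in time.
Theorem~\ref{th:lwp} is proved in Section~\ref{sec:lwp}, and
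Theorem~\ref{th:main} in Section~\ref{sec:inv}.

\section{Notation, function spaces and a linear estimate}\label{sec:notation}

Implicit constants may depend on $k$ and on the exponents. We write
$\ft f(n)=\int_\T fe^{-2\pi inx}dx$ and $S(t)=e^{-t\dx^3}$. The projection onto
the frequencies $|n|\le N$ is $\PP_{\le N}$, and $p'$ is the exponent conjugate
to $p$. We will use the standard bound
\begin{equation}\label{conv}
\sum_{n_1,\dots,n_j\in\Z}\jb{n-n_1-\dots-n_j}^{-\beta}\prod_{i=1}^j\jb{n_i}^{\eps-1}
\les\jb n^{j\eps-\beta}\qquad(\eps>0,\ j\eps<\beta<1).
\end{equation}
For $j=1$ it follows by treating separately $|n_1|\le|n|/2$,
$|n-n_1|\le|n|/2$ and the remaining $n_1$. The general case follows by
iteration.

From now on $2<p<\infty$ and $s>s_*(p)$. Since $s>1-\frac1p-\frac1{6k}$, the
H\"older and Hausdorff-Young inequalities give
\begin{equation}\label{embed}
\FL^{s,p}\hookrightarrow\FL^{0,(6k)'}\hookrightarrow L^{6k}(\T).
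\end{equation}
So both nonlinearities make sense for $u\in C(I;\FL^{s,p})$. Such a $u$ is a
\emph{solution} if each $\ft u(\cdot,n)$ is $C^1$ and the equation holds mode by
mode. This is equivalent to Duhamel's formula.

The map $\Gg$ multiplies $\ft u(t,n)$ by $e^{-2\pi in\theta(t)}$, where
$\theta'=\pm k\PP_0(u^{k-1})$, and it does not change $\PP_0(u^{k-1})$. It is
therefore inverted by changing the sign in \eqref{gauge}, and by the product rule
$u$ solves \eqref{gkdv} if and only if $\Gg u$ solves \eqref{gauged}. The same is
true if $\PP_{\le N}$ is applied to both right-hand sides. Moreover $\Gg$ is a
homeomorphism of $C(I;\FL^{s,p})$ for compact $I\ni0$, because
$f\mapsto\PP_0(f^{k-1})$ and $(y,f)\mapsto f(\cdot-y)$ are continuous.

\begin{definition}\label{def:X}
For a compact interval $I$, let $Y(I)$ be the space of continuous
$g:I\to\mathbb C$ with finite norm
\[
\|g\|_{Y(I)}=\sup_I|g|+\sup_{h>0}h^{-\frac12}\|g(\cdot+h)-g\|_{L^2(I\cap(I-h))}.
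\]
The \emph{profiles} of $u$ are the functions $v_n(t)=e^{-i(2\pi n)^3t}\,\ft u(t,n)$.
We let $\X^{s,p}(I)$ be the space of real-valued $u$ with finite norm
\[
\|u\|_{\X^{s,p}(I)}=\big\|\jb n^s\|v_n\|_{Y(I)}\big\|_{\ell^p_n}.
\]
\end{definition}

Both are Banach spaces, and $\|fg\|_Y\le\|f\|_Y\|g\|_Y$. We have
$\|S(t)u_0\|_{\X^{s,p}}=\|u_0\|_{\FL^{s,p}}$. As $p<\infty$, we also have
$\PP_{\le N}u\to u$ in $\X^{s,p}(I)$, and hence
$\X^{s,p}(I)\hookrightarrow C(I;\FL^{s,p})$.

The norms decrease under restriction to a subinterval, and are unchanged by fixed
translations in $t$ or $x$. In particular, the lower limit of the integral in
\eqref{gauge} does not affect admissibility. A continuous $g$ which lies in $Y$
on two adjacent intervals lies in $Y$ on their union, since the increments across
the common endpoint contribute at most $2\sup|g|$ to the norm. Thus, for either
equation, admissible solutions can be translated in time and concatenated.

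\begin{lemma}\label{lm:time}
Let $0\in I$, $|I|\le1$ and $\omega\in\R$. Then
\[
\Big\|\int_0^te^{i\omega t'}g(t')\,dt'\Big\|_{Y(I)}
\les|I|^{\frac12}\jb\omega^{-\frac12}\|g\|_{Y(I)}.
\]
\end{lemma}

\begin{proof}
Both parts of the norm are controlled once we show that, for $a<b$ in $I$,
\begin{equation}\label{holder}
\Big|\int_a^be^{i\omega t}g(t)\,dt\Big|\les(b-a)^{\frac12}\jb\omega^{-\frac12}\|g\|_{Y(I)}.
\end{equation}
If $(b-a)|\omega|\le\pi$, the trivial bound $(b-a)\sup|g|$ suffices. Otherwise
let $h=\pi/|\omega|$, so that $h<b-a$ and $h\sim\jb\omega^{-1}$. We use the
classical shift by half a period. Since $e^{i\omega h}=-1$,
\[
2\int_a^be^{i\omega t}g\,dt=\int_a^{b-h}e^{i\omega t}\big(g(t)-g(t+h)\big)dt
+\Big(\int_a^{a+h}+\int_{b-h}^b\Big)e^{i\omega t}g\,dt .
\]
By Cauchy-Schwarz, the right-hand side has modulus at most
$\big((b-a)^{\frac12}h^{\frac12}+2h\big)\|g\|_{Y(I)}$. This gives \eqref{holder}.
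\end{proof}

\section{The nonlinear estimate and local well-posedness}\label{sec:lwp}

For integers $n_1,\dots,n_k$ with sum $n$, put
\[
\phi=n^3-n_1^3-\dots-n_k^3,\qquad \kappa=1-\#\{j:n_j=n\}.
\]
The $n$-th Fourier coefficient of $u^k-k\PP_0(u^{k-1})u$ is
$\sum_{n_1+\dots+n_k=n}\kappa\prod_j\ft u(n_j)$. By \eqref{embed} and Young's
inequality, the sum of the absolute values of its terms is
$O(\|u\|_{\FL^{s,p}}^k)$, so it can be integrated in time term by term. Hence
$u\in C(I;\FL^{s,p})$ solves \eqref{gauged} with data $u_0$ if and only if
\[
u=\Gamma(u):=S(t)u_0+\D(u,\dots,u),
\]
where, if $u_j$ has profiles $v_{j,n}$, the $n$-th profile of $\D(u_1,\dots,u_k)$ is
\begin{equation}\label{duhamel}
\pm2\pi in\sum_{n_1+\dots+n_k=n}\kappa\int_0^te^{-i(2\pi)^3\phi t'}
\prod_{j=1}^kv_{j,n_j}(t')\,dt' .
\end{equation}
The local theory comes down to the following bound.

\begin{proposition}\label{prop:sum}
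Let $2<p<\infty$ and $s>s_*(p)$. Then
\[
\sup_{n\in\Z}\ \sum_{n_1+\dots+n_k=n}
\bigg(\frac{|\kappa|\,|n|\jb n^s}{\jb\phi^{\frac12}\jb{n_1}^s\cdots\jb{n_k}^s}\bigg)^{p'}<\infty .
\]
\end{proposition}

We first deduce the local theorem from it.

\begin{proof}[Proof of Theorem~\ref{th:lwp}]
Let $0\in I$, $|I|\le1$ and $a_j(n)=\jb n^s\|v_{j,n}\|_{Y(I)}$. Apply
Lemma~\ref{lm:time} and the algebra property to each term of \eqref{duhamel}, and
then H\"older's inequality and Proposition~\ref{prop:sum}. This bounds $\jb n^s$
times the $Y(I)$-norm of \eqref{duhamel} by a constant times
\[
|I|^{\frac12}\Big(\sum_{n_1+\dots+n_k=n}\ \prod_{j=1}^ka_j(n_j)^p\Big)^{\frac1p}.
\]
Taking the $\ell^p_n$-norm, we get
\begin{equation}\label{multi}
\|\D(u_1,\dots,u_k)\|_{\X^{s,p}(I)}\les|I|^{\frac12}\prod_{j=1}^k\|u_j\|_{\X^{s,p}(I)} .
\end{equation}
Let $I=[-\delta(K),\delta(K)]$ with $c$ small. By \eqref{multi}, $\Gamma$ maps the
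closed ball of radius $2K$ in $\X^{s,p}(I)$ to itself with Lipschitz constant at
most $\frac12$. Its fixed point solves \eqref{gauged} and is a $2$-Lipschitz
function of $u_0$.

If two solutions in $\X^{s,p}(I')$ agree at some time, then \eqref{multi} shows
that they agree on a neighborhood of that time in $I'$, whose radius depends only
on their norms on $I'$. So they agree on $I'$. The statements for \eqref{gkdv}
follow by applying $\Gg^{-1}$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:sum}. Since
$\jb n\le k\prod_j\jb{n_j}$, the bound for one value of $s$ implies it for all
larger values. We may therefore assume $s<1-\frac1p$. Write $q=p'\in(1,2)$ and
$sq=1-\eps$. The condition $s_*(p)<s<1-\frac1p$ then becomes
\begin{equation}\label{eps}
0<k\eps<\frac{2-q}6 .
\end{equation}
Fix $n\ne0$. As $|\kappa|\le k$, we have to show that
\begin{equation}\label{goal}
\sum w\les|n|^{-1-q+\eps},\qquad\text{where}\quad
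w=\jb\phi^{-\frac q2}\prod_j\jb{n_j}^{\eps-1},
\end{equation}
and the sum runs over the tuples with sum $n$ and $\kappa\ne0$. In such a tuple,
either no entry equals $n$ or at least two do.

\subsection{Removing paired frequencies}

Suppose that two entries equal $n$. Then $k\ge3$ and the other $k-2$ entries add
up to $-n$. By \eqref{conv} and \eqref{eps}, these tuples contribute
\[
\les|n|^{2\eps-2}|n|^{(k-2)\eps-1}=|n|^{k\eps-3}\le|n|^{-1-q}.
\]

Now suppose that no entry equals $n$. Delete the zero entries, and then delete
pairs $\{a,-a\}$ until none is left. This changes neither $n$ nor $\phi$, and at
least two entries survive. Summing over the positions and values of the deleted
entries costs only a constant, because $\sum_a\jb a^{2\eps-2}<\infty$. It is thus
enough to prove \eqref{goal} for tuples $(n_1,\dots,n_l)$ with sum $n$, of a fixed
length $2\le l\le k$, such that
\begin{equation}\label{reduced}
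|n_1|\ge\dots\ge|n_l|\ge1,\qquad n_i+n_j\ne0\ \text{ for all }i,j,\qquad m:=n-n_1\ne0 .
\end{equation}
Note that $|n|\le k|n_1|$ and $|m|\le k|n_2|$. We call such a tuple
\emph{non-resonant} if $|\phi|\ge|nn_1m|$, and \emph{nearly resonant} otherwise.

\subsection{Non-resonant contributions}

Here $|\phi|\ges n^2|m|$ and $|n_1|\ges|n|$. Since $m=n_2+\dots+n_l$, we obtain
from \eqref{conv} with $\beta=\frac q2$ that
\[
\sum w\les|n|^{-1-q+\eps}\sum_{n_2,\dots,n_l}\jb{n_2+\dots+n_l}^{-\frac q2}
\prod_{j=2}^l\jb{n_j}^{\eps-1}\les|n|^{-1-q+\eps}.
\]

\subsection{Nearly resonant contributions}

A small phase forces several frequencies to be large.

\begin{lemma}\label{lm:phase}
A nearly resonant tuple satisfies $|n_2|\ges|n_1|^{2/3}$ and at least one of
\begin{itemize}
\item[A.] $l\ge3$ and $|n_2n_3|\ges|nn_1|$;
\item[B.] $l\ge4$ and $|n_2n_3n_4|\ges|nn_1m|$.
\end{itemize}
\end{lemma}

\begin{proof}
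Set $n_j=0$ for $j>l$, and $r=\sum_{j\ge4}n_j$. We apply the identity
\begin{equation}\label{cubic}
(x+y+z)^3-x^3-y^3-z^3=3(x+y)(y+z)(z+x)
\end{equation}
to $(n_1,m,0)$ and to $(n_2,n_3,r)$. This gives
\[
\phi=3nn_1m+3(m-r)(n_2+r)(n_3+r)+\Big(r^3-\sum_{j\ge4}n_j^3\Big).
\]
Since $|\phi|<|nn_1m|$ and $|r|\le k|n_4|$, it follows that
\[
|nn_1m|\les|n_2n_3|\big(|m|+|n_4|\big).
\]
This is A if $|m|\ge|n_4|$, and B otherwise. Finally, $|n_1|\le|n|+|m|\le2|nm|$, so
$n_1^2\le2|nn_1m|\les|n_2|^3$.
\end{proof}

For $N,L\ge1$, let $W(N,L)$ be the sum of $|n_1\cdots n_l|^{-1}$ over the nearly
resonant tuples with $N\le|n_1|<2N$ and $|\phi|\le L$. It vanishes unless
$N\ges|n|$.

\begin{lemma}\label{lm:count}
For every $\eta>0$,
\begin{align}
W(N,L)&\les N^{-2+\eta}\,\frac L{|n|},\label{count1}\\
W(N,L)&\les N^{-\frac53+\eta}\Big(\frac L{|n|}\Big)^{\frac12}.\label{count2}
\end{align}
\end{lemma}

\begin{proof}
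Fix the value of $\phi$ and all but three entries $x,y,z$ of the tuple. Then the
left-hand side of \eqref{cubic} is a fixed integer of size $O(N^3)$, and it is
nonzero by \eqref{reduced}. Its divisors $x+y$, $y+z$, $z+x$ determine $x,y,z$.
A nonzero integer $d$ has $O_\sigma(|d|^\sigma)$ divisors for every $\sigma>0$, so
there are $O(N^{\eta/2})$ choices of $(x,y,z)$.

In the two cases of Lemma~\ref{lm:phase} we have, respectively,
\[
\frac1{|n_1\cdots n_l|}\les\frac1{N^2|n|}\prod_{j=4}^l\frac1{|n_j|},\qquad
\frac1{|n_1\cdots n_l|}\les\frac1{N^2|n|}\cdot\frac1{|m|}\prod_{j=5}^l\frac1{|n_j|}.
\]
In case A we fix $n_4,\dots,n_l$ and count $(n_1,n_2,n_3)$. In case B we fix $m$
(hence $n_1$) and $n_5,\dots,n_l$, and count $(n_2,n_3,n_4)$. The fixed variables
are $O(N)$, so summing over them costs a power of $\log(2N)$. There are $O(L)$
values of $\phi$, and \eqref{count1} follows.

For $L\le|n|$, the bound \eqref{count2} is a consequence of \eqref{count1}. Let
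$L>|n|$. Fix $n_3,\dots,n_l$, and with them $a=n_1+n_2\ne0$. Since
\[
n_1^3+n_2^3=\tfrac14a^3+\tfrac34a(n_1-n_2)^2,
\]
the condition $|\phi|\le L$ confines $(n_1-n_2)^2$ to an interval of length
$O(L/|a|)$. This leaves $O(1+(L/|a|)^{1/2})$ choices of $(n_1,n_2)$. By
Lemma~\ref{lm:phase}, $|n_1n_2|\ges N^{5/3}$. Therefore
\begin{align*}
W(N,L)&\les N^{-\frac53}\sum_{1\le|n_3|,\dots,|n_l|<2N}
\frac{1+L^{\frac12}\jb{n-n_3-\dots-n_l}^{-\frac12}}{|n_3\cdots n_l|}\\
&\les N^{-\frac53+\eta}\Big(1+\Big(\frac L{|n|}\Big)^{\frac12}\Big).
\end{align*}
In the last step we used $|n|\les N$, and \eqref{conv} with $\beta=\frac12$ and a
sufficiently small exponent in place of $\eps$. This proves \eqref{count2}.
\end{proof}

Multiplying the power $q-1$ of \eqref{count1} by the power $2-q$ of
\eqref{count2}, we find
\[
L^{-\frac q2}W(N,L)\les|n|^{-\frac q2}N^{-1-\frac q2-\frac{2-q}6+\eta}.
\]
The gain $\frac{2-q}6$ comes from $p>2$. For $N\le|n_1|<2N$ we have
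$|\phi|\les N^3$ and $w\les N^{k\eps}\jb\phi^{-q/2}|n_1\cdots n_l|^{-1}$. Summing
over dyadic $N$ and $L$, the nearly resonant tuples contribute
\[
\les\sum_{N\ges|n|}\ \sum_{1\le L\les N^3}N^{k\eps}L^{-\frac q2}W(N,L)
\les|n|^{-\frac q2}\sum_{N\ges|n|}N^{-1-\frac q2+k\eps-\frac{2-q}6+2\eta}
\les|n|^{-1-q},
\]
by \eqref{eps}, if $\eta$ is small. This proves \eqref{goal}, and with it
Proposition~\ref{prop:sum}.\qed

\section{Almost sure global existence and invariance of the Gibbs measure}
\label{sec:inv}

Fix $s_*(p)<s<1-\frac1p$ and one of the equations \eqref{gkdv}, \eqref{gauged}.
Let $E$ be the space of real, mean zero functions in $\FL^{s,p}$, and let $B_K$ be
its closed ball of radius $K$. The space $E$ is separable, and its Borel sets are
generated by the Fourier coefficients, so measurability does not depend on $s$. We
write $\Phi(t)u_0$ for the value at time $t$ of the admissible solution with data
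$u_0\in E$, when that solution exists. It lies in $E$, as the mean is conserved.

We need one quantitative fact about $\mu$. It belongs to the construction of the
measure in \cite{LRS,BO94,OST}. We include a short proof, which uses Borell's
inequality in the manner of \cite{FO}.

\begin{lemma}\label{lm:moments}
Under the assumptions of Theorem~\ref{th:main}, and outside the threshold case,
$\int(1+\|u\|_E)^{2k}F\,d\rho<\infty$.
\end{lemma}

\begin{proof}
Since $\jb n^{s-1}\in\ell^p$, Minkowski's inequality applied to \eqref{loop} shows
that $\|u\|_E$ has finite moments of all orders under $\rho$. By H\"older's
inequality it suffices to show that $F^\gamma\in L^1(\rho)$ for some $\gamma>1$. In
case (a) we have $F\le1$. The other cases follow from the claim that
\begin{equation}\label{sextic}
\int_{\{\|u\|_{L^2}\le R\}}e^{b\|u\|_{L^6}^6}\,d\rho<\infty
\qquad\text{if }\ 0<6bR^4<\|Q\|_{L^2(\R)}^4 .
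\end{equation}
Indeed, in case (c) we can take $b>\frac16$. In case (b) we take $b$ small and use
$|u|^{k+1}\le bu^6+C_b$.

The unit ball of the Cameron-Martin space of $\rho$ is
$U=\{h:\PP_0h=0,\ \|h'\|_{L^2}\le1\}$. By Borell's inequality \cite{Bor}, for each
closed $B\subset E$ with $\rho(B)>0$ there is $a\ge0$ such that
\[
\rho\big(E\setminus(B+rU)\big)\le e^{-(r-a)^2/2}\qquad(r\ge a).
\]
Take $B=\{y\in E:\|y\|_{L^6}\le\eta\}$. By \eqref{embed} it contains a ball around
the origin, so it has positive measure. Let $u=y+h$ with $y\in B$, $h\in rU$ and
$\|u\|_{L^2}\le R$. Then $\|h\|_{L^2}\le R+\eta$. Having mean zero, $h$ vanishes at
some point. Cutting $\T$ there and extending $h$ by zero, we may apply \eqref{GN}.
Hence
\[
b\|u\|_{L^6}^6\le b(1+\eta)\|h\|_{L^6}^6+C\le\tfrac12\lambda r^2+C,\qquad
\lambda=\frac{6b(1+\eta)(R+\eta)^4}{\|Q\|_{L^2(\R)}^4},
\]
with $C$ independent of $r$. So the event
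$\{\|u\|_{L^2}\le R,\ b\|u\|_{L^6}^6>\frac12\lambda r^2+C\}$ has probability at most
$e^{-(r-a)^2/2}$. For small $\eta$ we have $\lambda<1$, and \eqref{sextic} follows.
\end{proof}

Let $E_N=\PP_{\le N}E$, and let $\rho_N$ be the law of $\PP_{\le N}u$ under $\rho$.
Applying $\PP_{\le N}$ to the right-hand side of the equation gives an ODE on
$E_N$. We denote its flow by $\Phi_N(t)$.

\begin{lemma}\label{lm:galerkin}
The flow $\Phi_N$ is global and preserves $F\,d\rho_N$. If $u_0\in B_K$ and
$|t|\le\delta(K)$, then $\Phi_N(t)\PP_{\le N}u_0\to\Phi(t)u_0$ in $E$ as
$N\to\infty$.
\end{lemma}

\begin{proof}
For \eqref{gkdv}, the vector field is $\dx\nabla(H|_{E_N})$, with the gradient taken
in $L^2$. It is divergence free and conserves $H$, because $\dx$ is skew-adjoint on
$E_N$. It conserves the $L^2$-norm because $\int u\,\dx^3u=\int u\,\dx(u^k)=0$.

For \eqref{gauged} we add the field $\psi(u)\dx u$, where
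$\psi(u)=\mp k\PP_0(u^{k-1})$. The field $\dx u$ generates translations, and these
preserve volume, $H$, the $L^2$-norm and $\psi$. So the added field conserves $H$
and the $L^2$-norm, and its divergence is
$\psi\operatorname{div}(\dx u)+d\psi(u)[\dx u]=0$.

In both cases the flow is global, and by Liouville's theorem it preserves
$e^{-H}\ind_{\{\|u\|_{L^2}\le R\}}du$. This measure is a multiple of $F\,d\rho_N$.

For \eqref{gauged}, let $u$ be the fixed point of $\Gamma$ found in the proof of
Theorem~\ref{th:lwp}. The map $\PP_{\le N}\Gamma$ is a contraction of the same ball,
and its fixed point is $u_N=\Phi_N(\cdot)\PP_{\le N}u_0$. In the norm of
$\X^{s,p}([-\delta,\delta])$,
\[
\|u-u_N\|\le\|u-\PP_{\le N}u\|+\|\PP_{\le N}(\Gamma(u)-\Gamma(u_N))\|
\le\|u-\PP_{\le N}u\|+\tfrac12\|u-u_N\|.
\]
Hence $u_N\to u$. For \eqref{gkdv}, apply the continuous map $\Gg^{-1}$.
\end{proof}

\begin{proposition}\label{prop:local}
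If $K\ge1$ and $|t|\le\delta(K)$, then for every Borel set $A\subset E$,
\[
\mu\big(B_K\cap\Phi(t)^{-1}A\big)\le\mu(A).
\]
\end{proposition}

\begin{proof}
For every $u\in E$ we have $F(\PP_{\le N}u)\to F(u)$, by \eqref{embed} and because
$\|\PP_{\le N}u\|_{L^2}$ increases to $\|u\|_{L^2}$. Let $f\ge0$ be a bounded
continuous function on $E$ with bounded support, so that $fF$ is bounded. Fatou's
lemma, Lemma~\ref{lm:galerkin} and bounded convergence give
\begin{align*}
\int_{B_K}f(\Phi(t)u)F(u)\,d\rho
&\le\liminf_{N\to\infty}\int f(\Phi_N(t)\PP_{\le N}u)F(\PP_{\le N}u)\,d\rho\\
&=\liminf_{N\to\infty}\int(fF)(\PP_{\le N}u)\,d\rho=\int fF\,d\rho .
\end{align*}
The indicator of an open set is an increasing limit of such functions $f$. This
proves the claim for open $A$, and outer regularity of $\mu$ extends it to Borel
sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $t\ne0$. Let $D_t\subset E$ be the set of data which have an admissible solution
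on the closed interval between $0$ and $t$. For $K\in\mathbb N$, put
$J=\lceil|t|/\delta(K)\rceil$ and $\tau=t/J$, and define
\[
G_0=E,\qquad G_{j+1}=B_K\cap\Phi(\tau)^{-1}G_j .
\]
By Theorem~\ref{th:lwp}, each $G_j$ is closed, and $\Phi(j\tau)=\Phi(\tau)^j$ is
defined and continuous on it. Proposition~\ref{prop:local} gives
$\mu(G_{j+1}^c)\le\mu(B_K^c)+\mu(G_j^c)$. Applied to the set
$G_j\cap\Phi(j\tau)^{-1}A$, it also shows that the measure of this set does not
increase with $j$. With $\Omega_K=G_J$, we conclude that
\begin{equation}\label{iterate}
\mu(\Omega_K^c)\le J\mu(B_K^c),\qquad
\mu\big(\Omega_K\cap\Phi(t)^{-1}A\big)\le\mu(A)
\end{equation}
for every Borel set $A$.

We have $\Omega_K\subset D_t$. Conversely, a solution is bounded in $E$ on a compact
interval, so each $u_0\in D_t$ lies in $\Omega_K$ for all large $K$. Thus
$D_t=\bigcup_K\Omega_K$ is a Borel set, and $\Phi(t)$ is Borel measurable on it.

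Outside the threshold case, Lemma~\ref{lm:moments} and \eqref{iterate} give
\[
\mu(D_t^c)\les(1+|t|)K^{2(k-1)}K^{-2k}\to0\qquad(K\to\infty).
\]
In the threshold case, apply this with each cutoff $R'<R$. As $D_t$ does not depend
on the cutoff, we get $\rho(D_t^c\cap\{\|u\|_{L^2}<R\})=0$. The sphere
$\{\|u\|_{L^2}=R\}$ is $\rho$-null, as one sees by conditioning on $g_2,g_3,\dots$.
Hence $\mu(D_t)=1$ in all cases.

Letting $K\to\infty$ in the second bound of \eqref{iterate} and using Fatou's lemma,
we obtain $\mu(\Phi(t)^{-1}A)\le\mu(A)$. The same inequality for $A^c$ then forces
\begin{equation}\label{inv}
\mu\big(\Phi(t)^{-1}A\big)=\mu(A).
\end{equation}
In particular, preimages of null sets are null, so \eqref{inv} extends to all
$\mu$-measurable sets.

The set $\Sigma^s=\bigcap_{t\in\Z\setminus\{0\}}D_t$ of data with a global admissible
solution is Borel and has full measure. It is the same set for \eqref{gkdv} and
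\eqref{gauged}, since $\Gg$ does not change the data. A time translate of a global
admissible solution is again one. By uniqueness, $\Phi(t)$ therefore maps $\Sigma^s$
into itself and $\Phi(t+t')=\Phi(t)\Phi(t')$ there.

Finally, choose $s_j\uparrow1-\frac1p$ and set $\Sigma=\bigcap_j\Sigma^{s_j}$. The
spaces $\X^{s,p}$ decrease as $s$ increases, so by uniqueness the solutions obtained
for different $s_j$ coincide. This gives (i). We have $\Phi(t)\Sigma\subset\Sigma$
for all $t$, and $\Phi(-t)$ inverts $\Phi(t)$ on $\Sigma$. This gives (ii), and turns
\eqref{inv} into (iii).
\end{proof}

\appendix

\section{Comparison with the Fourier restriction spaces}\label{ap:Z}

Here a hat denotes the Fourier transform in time,
$\ft g(\tau)=\int_\R e^{-it\tau}g\,dt$. In terms of profiles, the norm of the space
$Z_p^{s,\frac12}$ of \cite{CK} is equivalent to
$\big\|\jb n^s\|v_n\|_*\big\|_{\ell^p_n}$, where
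$\|g\|_*=\|g\|_{H^{1/2}(\R)}+\|\ft g\|_{L^1(\R)}$. The space of restrictions to
$I=[-T,T]$ is denoted by $Z_p^{s,\frac12}(T)$.

\begin{lemma}
We have $Z_p^{s,\frac12}(T)\hookrightarrow\X^{s,p}(I)$. If $T\le\frac12$, then $\D$ is
bounded from $\X^{s,p}(I)^k$ to $Z_p^{s,\frac12}(T)$. Consequently the solution of
\eqref{gauged} given by Theorem~\ref{th:lwp} lies in $Z_p^{s,\frac12}(\delta)$, is
unique there, and is a Lipschitz function of the data in that norm.
\end{lemma}

\begin{proof}
The embedding follows from $\sup|g|\les\|\ft g\|_{L^1}$ and
$\|g(\cdot+h)-g\|_{L^2}\les h^{1/2}\|g\|_{H^{1/2}}$.

Let $\|g\|_{Y(I)}=1$, and let $f$ be the extension of $g$ by zero. Then
$\|f\|_{L^2}\le1$ and $\|f(\cdot+h)-f\|_{L^2(\R)}\les h^{1/2}$ for all $h>0$. By
Plancherel's theorem on dyadic blocks, $\|\ft f\|_{L^2(|\tau|\ge L)}\les L^{-1/2}$.
Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let
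$G(t)=\chi(t)\int_0^te^{i\omega t'}f(t')\,dt'$. By \eqref{holder},
\[
\|G\|_{L^2}+\|G'-e^{i\omega t}f\|_{L^2}\les\jb\omega^{-\frac12}.
\]
Hence, for dyadic $L\ge1$,
\[
L\|\ft G\|_{L^2(\jb\tau\sim L)}
\les\jb\omega^{-\frac12}+\|\ft f(\cdot-\omega)\|_{L^2(\jb\tau\sim L)}
\les\jb\omega^{-\frac12}+\ind_{\{L\ges\jb\omega\}} .
\]
It follows that
$\|G\|_*\les\sum_LL^{1/2}\|\ft G\|_{L^2(\jb\tau\sim L)}\les\jb\omega^{-1/2}$. Using
this in place of Lemma~\ref{lm:time} in the proof of \eqref{multi} gives the bound
for $\D$. The last assertion follows from $u=S(t)u_0+\D(u,\dots,u)$, since the
profiles of $S(t)u_0$ extend to $\chi$ times the Fourier coefficients of $u_0$.
\end{proof}

\end{document}
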